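# Logarithmic golden rule and algebraic echo decay in the stadium billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Loschmidt echo of a stadium billiard with perturbed boundary conditions has been reported to decay exponentially, at a rate that grows linearly with the perturbation and saturates at the Lyapunov exponent. We determine the semiclassical laws of this model, and both differ from that picture. For a weak perturbation $\xi$ at wave number $k$ the decay is exponential, with rate $\Gamma\simeq1.16\,\xi^2k^3\ln(1/\xi k)$, and the local density of states is a Lorentzian of that width. For almost every fixed $\xi k$, the echo averaged over launch directions decays at long times as $K/t$, with an explicit $K$ independent of the perturbation. A lower bound of order $1/t$ holds at finite $k$ for every $\xi$, also for coherent states, far beyond the Ehrenfest time.

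---

Chaotic motion amplifies a small error in the initial state exponentially. Unitary evolution cannot do so, and Peres [1] proposed placing the error in the Hamiltonian instead. The squared overlap of the two resulting evolutions is the Loschmidt echo (LE).

Jalabert and Pastawski [2] argued that the LE can decay with the classical Lyapunov exponent $\lambda$. Jacquod, Silvestrov and Beenakker [3] predicted a cross-over to this regime from a golden-rule decay, governed by the width $\Gamma$ of the local density of states (LDOS). Wisniacki, Vergini, Pastawski and Cucchietti [4] tested the prediction numerically in the stadium billiard with mixed boundary conditions. They found the rate $\min(\Gamma/2,\lambda)$, with $\Gamma$ linear in the perturbation, and left the mechanism of the weak regime open.

Later work modelled the linear width by a power-law band profile attributed to bouncing-ball orbits [5]. The dephasing representation [6] led to a Lorentzian LDOS with a width quadratic in weak perturbations, on the assumption of independent reflections [7]. Further numerical evidence for a Lyapunov regime in the stadium was given in Ref. [8]. It is also known that rare orbits can dominate the averaged LE [9], that non-Gaussian action statistics can change the golden rule [10], and that regular dynamics gives algebraic echoes [11]. To our knowledge, neither the weak-coupling law nor the long-time law of the model of Ref. [4] has been derived.

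Our aim is to prove both laws, with their constants. We rely on published theorems about the classical stadium, which are stated below, and make no assumption of independent reflections or random matrices.

We consider the quarter stadium formed by the square $0<x,y<1$ and a quarter disc of unit radius. The Hamiltonian $H_\xi$ is $-\nabla^2$, with Dirichlet conditions on the symmetry axes. On the outer wall, as in Ref. [4],

$$\psi+\xi g\,\partial_{\bf n}\psi=0,\qquad g=\alpha+(1+\alpha)|n_x|,\qquad \alpha=-\frac{2}{4+\pi},\tag{1}$$

where $\bf n$ is the outward normal. Since $g$ changes sign, Eq. (1) does not fix a unique self-adjoint operator [12]. We allow any self-adjoint extension from the smooth functions that satisfy the boundary conditions and vanish near the corners, the junction and the zero of $g$.

We put $\eta=\xi k$ and measure the time $T$ by the path length $t=2kT$, so that $U_\xi(t)=e^{-iH_\xi t/2k}$. The initial states are packets $\psi_\beta=a({\bf r})e^{ik{\bf p}\cdot{\bf r}}$ with ${\bf p}=(\cos\beta,\sin\beta)$. The envelope $a$ is smooth, normalized and supported inside the square, and $w=|a|^2$. The averaged LE is

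$$M_k(t)=\frac1{2\pi}\int_0^{2\pi}\big|\langle U_0(t)\psi_\beta|U_\xi(t)\psi_\beta\rangle\big|^2d\beta .\tag{2}$$

For fixed $a$, $\eta$ and $t$ it has a limit $M(t)$ as $k\to\infty$. We prove three statements.

**(A)** *Let*

$$\Gamma=4c_0\,\xi^2k^3\ln\frac1{\xi k},\qquad c_0=\frac{32}{\pi(4+\pi)^3}\,\frac{4+3\ln3}{4-3\ln3}\simeq0.290 .\tag{3}$$

*If $k\to\infty$ and then $\eta\to0$ at fixed $\Gamma T$, the LE tends to $e^{-\Gamma T}$. This holds for the average (2) and, in probability over $\beta$, for single packets. In the same limit, the LDOS of a density-one sequence of eigenstates tends, in units of $\Gamma$, to a Lorentzian of full width $\Gamma$.*

**(B)** *For every $\eta>0$ outside a set of Hausdorff dimension zero,*

$$tM(t)\longrightarrow K=\frac1\pi\sum_\pm\mathbb E\min(Z_\pm,Z'_\pm)\tag{4}$$

*as $t\to\infty$ through the integers. For real $t$, all limit points of $tM(t)$ lie in $[K/2,K]$. Here*

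$$Z_\pm=1\pm x+2\sum_{j\ge1}\frac1{A_1\cdots A_j},\tag{5}$$

*where $x$ is distributed according to $w$, the $A_j$ are uniform on $[1/3,3]$, all these variables are independent, and $Z'_\pm$ is an independent copy of $Z_\pm$.*

The bounds $A_j\le3$ and the value $\mathbb E A_j^{-1}=\frac34\ln3$ give $1<K<6.6$ for every envelope.

**(C)** *Shrink the envelope about a point of its support by any factor $\sigma\in[1/k,1]$. There is a $c>0$, independent of $k$, $\sigma$ and $\xi$, such that*

$$M_k(t)\ge c/t\quad\text{for all even integers } 2\le t\le ck\sigma .\tag{6}$$

We begin with the limit $k\to\infty$. To a reflection from the outer wall at incidence angle $\theta$ we assign the phase

$$\varphi=2\arctan(\eta g\cos\theta),\tag{7}$$

and $S_t$ denotes the sum of these phases up to time $t$. Call an orbit regular if, up to time $t$, it has finitely many transversal reflections, avoids the exceptional boundary points, and starts and ends off the wall. Almost all orbits are regular.

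Take a symbol $b$ supported near one regular point. Take a time $s$ short enough to contain at most one reflection and no caustic. The geometrical-optics solution with initial datum ${\rm Op}(b)\psi$ is a superposition of incident and reflected waves, whose eikonals do not depend on $\xi$. On the energy shell, Eq. (1) fixes the ratio of their leading amplitudes at the wall to be

$$-\frac{1+i\eta g\cos\theta}{1-i\eta g\cos\theta}=-e^{i\varphi}.$$

The denominator never vanishes, so the higher orders can be solved as for Dirichlet walls. The transport equation is linear and does not contain $\xi$. Hence the leading reflected amplitude is the Dirichlet one multiplied by $e^{i\varphi}$.

After its $O(k^{-\infty})$ boundary residual is removed, this solution lies in the domain of $H_\xi$. Duhamel's formula then gives

$$\big\|U_\xi(s){\rm Op}(b)-U_0(s){\rm Op}(e^{iS_s}b)\big\|=O(1/k).$$

Iterating with the Egorov theorem for Dirichlet billiards [13] extends this to $s=t$. A partition of unity extends it to any $b$ compactly supported in the regular set.

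Suppose now that the states $\psi_k$ have a limiting Wigner probability measure $\mu$ carried by that set. Choosing $0\le b\le1$ with $\int b\,d\mu$ arbitrarily close to one, we obtain

$$\langle U_0(t)\psi_k|U_\xi(t)\psi_k\rangle\longrightarrow\int e^{iS_t}d\mu .\tag{8}$$

This is the dephasing representation [6], here as an exact limit. It applies to $\psi_\beta$ for almost every $\beta$, and so

$$M(t)=\frac1{2\pi}\int|m_\beta(t)|^2d\beta,\qquad m_\beta(t)=\int w({\bf r})\,e^{iS_t({\bf r},\beta)}d{\bf r}.\tag{9}$$

To study Eq. (9) we unfold to the full stadium, whose straight walls are $y=\pm1$, $|x|\le1$. A *visit* is the first collision of a series on one semicircle. A *trip* is the motion from one visit to the next, and $f$ is the corresponding map. Trips last at least 2, and the invariant probability of a duration exceeding $u$ is of order $u^{-2}$.

We use coordinates $(q,\theta)$ on the arcs, with $q$ the arc length, oriented so that the incoming direction is $q+\theta+{\rm const}$. Stable curves then have slopes in $[0,1]$, and unstable curves have slopes in $[-1,0]$. Below, $C$, $c$, $\Lambda>1$ and $0<\gamma\le1$ are constants that may change from line to line. We use four known facts.

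**(F1)** The map $f$ is uniformly hyperbolic and has a Young tower with exponential tails [14,15]. We use it in symbolic form. There is a two-sided full shift $F$ on a countable alphabet, with invariant measure $\nu$. Each sequence $\omega$ codes an orbit, and one shift corresponds to $R(\omega_0)$ trips, where $R$ has an exponential tail. The suspension of $F$ by the duration $\tau$ of these trips projects onto the billiard flow with Liouville measure.

The one-sided transfer operator is $Lv(\omega)=\sum_aJ(a\omega)v(a\omega)$, with $L1=1$ and $\ln J$ uniformly Hölder. Sequences that agree in positions $-\ell,\dots,\ell$ are joined by a stable and an unstable curve. These keep a common itinerary during the $R$ trips, and their lengths at the visits sum to $O(\Lambda^{-\ell})$.

**(F2)** Outside a set of measure $O(\epsilon^\gamma)$, the visits are partitioned into stable-manifold arcs of length between $\epsilon$ and $2\epsilon$. On each arc the slope and the conditional density are constant up to $O(\epsilon^\gamma)$, the latter in relative terms. This summarizes the standard size, curvature and distortion bounds [14].

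**(F3)** The growth lemma holds [14]. Measure lengths by the beam width $\cos\theta\,dq$, and take an unstable curve of length $l$ and bounded curvature. The points whose $j$-th image lies in a smooth component shorter than $\epsilon$ have total length at most $C\epsilon(\Lambda^{-j}+l)$.

**(F4)** Let $V$ be a Hölder observable of the flow with zero mean, equal to $V_0\ne0$ on the vertical orbits. Bálint and Gouëzel [15] proved that $(t\ln t)^{-1/2}\int_0^tV$ tends to a centered Gaussian. For the present table its variance is

$$\frac{8V_0^2}{\pi(4+\pi)}\,\frac{4+3\ln3}{4-3\ln3}.$$

By ergodicity, the same limit holds for every absolutely continuous initial distribution [16].

We also need an elementary comparison. Take two trips with the same itinerary, and let $d$ be the sum of their separations at the initial and final visits.

In a series of $n$ arc collisions, $\theta$ is conserved and $q$ advances by $\pi-2|\theta|$ each time. The outgoing direction is, up to reflection, the incoming direction of the next visit. Therefore $|\Delta q|=O(d)$ throughout the series, $n|\Delta\theta|=O(d)$, and $n\cos\theta=O(1)$. The arc collision times and the positions at equal times also agree to $O(d)$.

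There are $O(1/|p_x|)$ flat collisions. Each has phase $2\arctan(\eta\alpha|p_y|)$, whose derivative in $\beta$ is $O(|p_x|)$. The time of a flat collision may shift by $O(d/|p_y|)$, but its phase is $O(|p_y|)$. Summing over all collisions of the trip,

$$\sum|\Delta\varphi|\le Cd,\qquad \sum|\varphi|\,|\Delta t|\le Cd\times\text{duration}.\tag{10}$$

A first consequence is that $m_\beta$ stays regular in the launch direction. Uniformly in $t$ and in bounded $\eta$,

$$\int|m_{\beta+\delta}(t)-m_\beta(t)|\,d\beta\le C|\delta|^\gamma .\tag{11}$$

To prove this, label a phase point by its next visit and by the flight time $u$ to it. Discard the points with $u>\epsilon^{-\gamma/2}$ and those heading for the exceptional set of (F2). The discarded measure is $O(\epsilon^{\gamma/2})$.

The rest splits into curves on which $u$ is fixed and the visit runs over a stable arc. On a curve meeting the support of $w$ we have $\beta=\pm(q+\theta)+{\rm const}$. Thus $\beta$ sweeps an interval of length at least $\epsilon$, uniformly up to relative error $O(\epsilon^\gamma)$. By stable contraction and Eq. (10), $we^{iS_t}$ is constant along the curve up to $O(\epsilon^{1/2})$. The exceptions are curves within $O(\epsilon^{1/2})$ of the wall at time $t$, and they have measure $O(\epsilon^{1/2})$.

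So, up to an $L^1$ error $O(\epsilon^{\gamma/2})$, $m_\beta$ is a superposition of uniform densities on intervals of length at least $\epsilon$, with bounded total weight. A shift by $\delta$ changes each density by $O(|\delta|/\epsilon)$ in $L^1$. Taking $\epsilon=|\delta|^{1/2}$ proves Eq. (11).

We can now prove (A). Let $\zeta$ be a smooth odd function equal to 1 for $x\ge1$. The vector field ${\bf v}=\alpha{\bf r}+(\zeta(x),0)$ satisfies ${\bf v}\cdot{\bf n}=g$ on the whole wall. Hence ${\bf v}\cdot{\bf p}$ drops by $2g\cos\theta$ at each reflection, and following it along an orbit gives

$$\sum2g\cos\theta=\int_0^tV\,ds-[{\bf v}\cdot{\bf p}]_0^t,\qquad V=\alpha+\zeta'(x)p_x^2 .\tag{12}$$

(Identities of this type underlie the special deformations of Ref. [17].) The same argument with ${\bf v}={\bf r}$ gives $\sum\cos\theta=O(1+t)$. Expanding Eq. (7), we find

$$S_t=\eta\int_0^tV\,ds+O(\eta+\eta^3t).$$

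The observable $V$ is smooth and unchanged by reflections. Its mean is $\alpha+2/(4+\pi)=0$, and $V_0=\alpha$. The variance in (F4) is therefore $c_0$.

At $\Gamma T=s$ we have $t=s/[2c_0\eta^2\ln(1/\eta)]$, so $\eta^3t\to0$ and $c_0\eta^2t\ln t\to s$. By (F4), the average of $e^{iS_t}$ tends to $e^{-s/2}$ for every absolutely continuous distribution. In particular $m_\beta\to e^{-s/2}$ weakly in $\beta$. Equation (11) makes the bounded family $m_\beta$ precompact in $L^1$, so the convergence is strong. This proves the statement about packets.

For eigenstates, the left side of Eq. (8) is the Fourier transform of the LDOS. By quantum ergodicity [13], $\mu$ is the Liouville measure along a density-one sequence. The limiting transform is thus $e^{-\Gamma|T|/2}$, and Lévy's continuity theorem completes the proof of (A).

We turn to (B). We first show that orbits with many visits cancel one another, and then compute the contribution of the others.

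Let $n_t$ be the number of shifts completed by time $t$ in the suspension (F1), and put $N=t^{1/20}$. Let $0\le\chi\le1$ be smooth, equal to 0 below 1 and to 1 above 2. We claim that, outside a zero-dimensional set of $\eta$, and for every $P$,

$$\Big|\int\rho\,e^{iS_t}\chi(n_t/N)\Big|\le C_P\,t^{-P}\|\rho\| .\tag{13}$$

The integral is over the suspension. The function $\rho({\bf r},\beta)$ is smooth and vanishes for $\bf r$ outside the support of $w$. The norm contains one derivative in $\beta$ and a $P$-dependent number of derivatives in $\bf r$. The proof adapts Dolgopyat's use of periodic orbits [18].

Let $\Phi(\omega)$ be the phase collected during one shift. For real $b$ put $\Psi=\Phi-b\tau$ and $\langle b\rangle=2+|b|$. By (F1) and Eq. (10), $\tau$ and $\Phi$ vary by $O(\Lambda^{-\ell})$ on cylinders that fix the positions $-\ell,\dots,\ell$. Sinai's lemma [19] then gives

$$\Psi=\Psi^++h-h\circ F,$$

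where $\Psi^+$ depends only on $\omega_0,\omega_1,\dots$, and both $\Psi^+$ and $h$ have Hölder constants $O(\langle b\rangle)$. Define $L_bv=L(e^{i\Psi^+}v)$.

Next we choose two fixed points of $F$, with durations $\tau_i$ and phases $\Phi_i(\eta)$. On a periodic orbit, Eq. (12) gives

$$\Phi_i'(0)=\alpha\tau_i+2\sum_{\rm trips}|p_x| ,$$

with $p_x$ taken in the rectangle. Thus $\Phi_i'(0)/\tau_i-\alpha$ lies in $(0,2R/\tau_i]$. The ratio $R/\tau$ takes arbitrarily small values, because trip durations have a power-law tail while $R$ has an exponential one. So the two points can be chosen with different $\Phi_i'(0)/\tau_i$.

Then $D(\eta)=\Phi_1\tau_2-\Phi_2\tau_1$ is analytic and not constant. Consider the condition that, for some $c,B>0$ and all integers $n_1,n_2$,

$$|D-2\pi(n_1\tau_2-n_2\tau_1)|\ge c\,(1+|n_1|+|n_2|)^{-B}.$$

Covering by intervals shows that the values of $D$ violating it have Hausdorff dimension zero, and so do the corresponding $\eta$. For all other $\eta$, eliminating $b$ between the two phases gives

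$$\max_{i=1,2}\big|e^{i(\Phi_i-b\tau_i)}-1\big|\ge c\langle b\rangle^{-B}\quad\text{for all real }b.\tag{14}$$

This controls the resolvent of $L_b$. Give one-sided sequences the distance $\Lambda^{-n}$, where $n$ is their first disagreement. The formula for $L$ implies

$$\|L_bv\|_\infty\le\|v\|_\infty,\qquad {\rm Lip}(L_bv)\le C\langle b\rangle\|v\|_\infty+\Lambda^{-1}{\rm Lip}(v).$$

We use the norm $\max\{\|v\|_\infty,{\rm Lip}(v)/(C_0\langle b\rangle)\}$ with $C_0$ large. Then $L_b$ and $Q_b=(1+L_b)/2$ map the unit ball into itself, with Lipschitz part at most $1-c$.

Take $v$ in this ball, and let $\omega$ be the fixed point realizing Eq. (14). The number $Q_bv(\omega)$ is a convex combination of points of the unit disc. It includes $v(\omega)$ and $e^{i\Psi(\omega)}v(\omega)$, each with a fixed positive weight. Hence

$$|Q_bv(\omega)|\le1-c\langle b\rangle^{-2B}.$$

By the Lipschitz bound, half of this deficit persists on the cylinder around $\omega$ of some length $n=O(\ln\langle b\rangle)$. Every sequence has an $n$-th preimage in that cylinder, and $Q_b^n$ gives it weight at least $c^n$. After increasing $B$, we obtain $\|Q_b^{n+1}\|\le1-\langle b\rangle^{-B}$. Summing the geometric series and increasing $B$ again,

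$$\|(1-L_b)^{-1}\|\le\langle b\rangle^B .\tag{15}$$

Now let $I_n(t)$ be the integral of $\rho e^{iS_t}$ over $\{n_t=n\}$. Write $\Psi_n$ for the sum of $\Psi$ over $n$ shifts and $\bar\tau$ for the mean of $\tau$. For $n\ge1$, the Fourier transform of $I_n$ is

$$\hat I_n(b)=\frac1{\bar\tau}\int v_b\,e^{i\Psi_n}\,(v_b'\circ F^n)\,d\nu,$$

$$v_b=\int_0^\tau\rho\,e^{-iS_u+ibu}du,\qquad v_b'=\int_0^\tau e^{iS_u-ibu}du .$$

Since $\rho$ vanishes near collisions, integration by parts gives $|v_b|\le C_j\tau\langle b\rangle^{-j}\|\rho\|$ for any $j$. Also $|v'_b|\le\tau$, and bounded distortion of $J$ gives $\int\tau\,(\tau\circ F^n)\,d\nu\le C$. Thus Fourier inversion applies to the continuous function $I_n$, and the frequencies $|b|>N^{1/(2B)}$ contribute less than any power of $1/t$.

For the other frequencies, absorb $e^{\pm ih}$ into $v_b$ and $v_b'$, and take $\ell=\lfloor N/4\rfloor$. By Eq. (10), $v_b/\|\rho\|$ and $v_b'$ vary by $O(\langle b\rangle\tau\Lambda^{-\ell})$ on the cylinders fixing $-\ell,\dots,\ell$. We may therefore replace them by their averages on these cylinders. After composition with $F^\ell$ they become functions $\tilde v,\tilde v'$ of $\omega_0,\dots,\omega_{2\ell}$. For $n\ge N$, up to a negligible error,

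$$\bar\tau\hat I_n(b)=\int \big(L_b^{\,n-2\ell-1}v_*\big)\,e^{i\Psi^+_\ell}\,\tilde v'\,d\nu,\qquad v_*=L_b^{\ell+1}L^\ell\tilde v .$$

Bounded distortion gives $\|v_*\|\le C\int|\tilde v|\,d\nu\le C\|\rho\|$.

Since $n_t\le t$, we may use the finitely supported weights $c_n=\chi(n/N)-\chi(n/t)$. Summing by parts $j$ times and using Eq. (15),

$$\Big\|\sum_nc_nL_b^{\,n-2\ell-1}\Big\|\le C_j\langle b\rangle^{Bj}N^{1-j}\le C_jN^{1-j/2}.$$

As $j$ is arbitrary, Eq. (13) follows.

We next treat the orbits with few visits. Let $N_t$ be the number of visits up to time $t$, and let $\mathbb P_\beta$ denote probability over the initial position, with density $w$. Write $u/t$ for the angle between $\bf p$ and the vertical. Let $r_0$ be the time to the first visit, and $r_j$ the duration of the $j$-th trip.

Fix $u>0$ and an integer $j_0$, and let $t\to\infty$. Denote by $\vartheta_j$ the angle to the vertical after the $j$-th series of arc collisions, with $\vartheta_0=u/t$. A ray arriving at angle $\vartheta$ would meet the prolonged straight wall at a distance $2s\tan\vartheta$ beyond the junction, with $0<s<1$. The normal of the arc is tilted there by approximately $2s\vartheta$, so the new angle is $(1-4s)\vartheta$.

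For $s>1/3$ the ray then leaves the arc. For $s<1/3$ it hits the arc once more, at distance $(2-6s)\vartheta$ from the junction, and leaves with angle $(8s-3)\vartheta$. Therefore

$$\vartheta_j=\vartheta_{j-1}[A(s_j)+O(\vartheta_{j-1})],\qquad A(s)=\begin{cases}3-8s,&s<1/3,\\4s-1,&s>1/3.\end{cases}$$

For uniform $s$, the ratio $A(s)$ is uniform on $[1/3,3]$. This transition law is known for the invariant measure [15], but we need it for successive visits of a flat front.

The variable $s_1$ is an affine function of $x$ modulo 1, with slope of size $1/(2\tan\vartheta_0)$. Crossing the rectangle gives

$$s_{j+1}=-\cot\vartheta_j+O(1)\pmod1 .$$

Away from the branch points, the remainders in these formulas have bounded derivatives. By induction, $d\vartheta_{j-1}/ds_j=O(\vartheta_0^2)$ and

$$\frac{ds_{j+1}}{ds_j}=\frac{A'(s_j)}{\vartheta_{j-1}A(s_j)^2}\,[1+o(1)] .$$

While $s_j$ sweeps a small fixed interval, the earlier variables are thus asymptotically frozen, and $s_{j+1}$ winds many times around the circle at nearly constant speed. Hence $s_1,\dots,s_{j_0}$ become independent and uniform, and independent of the initial position.

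Now $r_0=(1\pm x)/\vartheta_0+O(1)$ and $r_j=2/\vartheta_j+O(1)$. The time of visit number $j_0+1$, divided by $t$, therefore tends in law to $Z^{j_0}/u$. Here $Z^{j_0}$ is Eq. (5) truncated at $j_0$, with the sign set by the horizontal direction of launch.

On $\{N_t\le j_0\}$ all angles are $O(1/t)$. Put $\varphi_0=2\arctan(\eta\alpha)$. Each of the $O(t)$ flat reflections has phase $\varphi_0+O(t^{-2})$, and each of the boundedly many arc reflections has phase $\varphi_0+O(1/t)$. The collision times are those of the vertical orbit, up to $O(1/t)$.

Let $m_\beta^{j_0}$ be the part of $m_\beta$ coming from $\{N_t\le j_0\}$. We have shown that

$$m_\beta^{j_0}=\int w\,e^{i\varphi_0n(y,t)}\,\mathbb P(Z^{j_0}>u\,|\,x)\,d{\bf r}+o(1),\tag{16}$$

where $n(y,t)=\lfloor(t+1+y)/2\rfloor$ for upward launches and $\lfloor(t+1-y)/2\rfloor$ for downward ones.

It remains to bound $q_\beta=\mathbb P_\beta(j_0<N_t\le N^2)$. For any $\beta$, the initial front reaches the arcs in $O(t/u)$ straight unstable segments of total width $O(1)$. On them $\mathbb P_\beta$ has bounded density. If $r_j>r$ with $r$ large, the whole smooth component containing the next visit lies within $O(1/r)$ of a junction and of normal incidence. That component is monotone, so its length is $O(1/r)$. Then (F3) gives

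$$\mathbb P_\beta(r_j>r)\le\frac Cr\Big(\Lambda^{-j}\frac tu+1\Big).\tag{17}$$

For large $u$ we have $r_0\le t/2$. In that case $N_t\le N^2$ forces $r_j>t/(4j^2)$ for some $1\le j\le N^2$. Summing Eq. (17) and using $u\le\pi t/2$,

$$\mathbb P_\beta(N_t\le N^2)\le C/u+CN^6/t\le Cu^{-7/10}.\tag{18}$$

The right side is square integrable at infinity.

Similarly, at fixed $u$, the event $N_t\le N^2$ leaves two possibilities. Either visit number $j_0+1$ occurs after time $(1-\epsilon)t$, or $r_j>\epsilon t/(2j^2)$ for some $j_0<j\le N^2$. Thus

$$\limsup_{t\to\infty}\mathbb P_\beta(N_t\le N^2)\le\mathbb P\big(Z^{j_0}>(1-\epsilon)u\big)+\frac C{\epsilon u}\sum_{j>j_0}j^2\Lambda^{-j}.$$

Letting $j_0\to\infty$ and then $\epsilon\to0$ bounds this by $\mathbb P(Z>u)$, since $Z$ has a continuous law. It follows that $\limsup_t q_\beta\le\mathbb P(Z>u)-\mathbb P(Z^{j_0}>u)$. With Eq. (18), dominated convergence gives

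$$\lim_{j_0\to\infty}\limsup_{t\to\infty}\ t\int q_\beta^2\,d\beta=0 .\tag{19}$$

We can now assemble (B). Let an overline denote smoothing in $\beta$ with a positive kernel of width $\delta=t^{-3/\gamma}$. By Eq. (11), $\|m-\overline m\|_{L^2}^2=O(t^{-3})$. Moreover, $\overline m_\beta$ is the integral of $\rho e^{iS_t}$ for a function with $\|\rho\|=O(\delta^{-2})$. By Eq. (13), inserting the factor $1-\chi(n_t/N)$ changes it by less than any power of $1/t$.

This factor equals 1 when $N_t\le j_0$. When $N_t>N^2$ it vanishes, unless the orbit meets a letter with $R\ge N/3$. That event has measure at most $C\int(\tau+t)1_{R\ge N/3}\,d\nu$. This is smaller than any power of $1/t$ by Hölder's inequality, since $R$ has an exponential tail and trip durations have a finite moment of order $3/2$. Consequently,

$$\big|\overline m_\beta-\overline{m^{j_0}_\beta}\big|\le\overline q_\beta+O(t^{-2}).$$

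By Eq. (18), Eq. (16) holds in $L^2(du)$. Its main term is Lipschitz in $u$ with bounded support, so smoothing on the scale $t\delta\to0$ does not affect it. Letting $t\to\infty$ and then $j_0\to\infty$, and using Eq. (19), we arrive at

$$tM(t)=\frac1{2\pi}\sum_{\uparrow,\downarrow}\sum_\pm\int_0^\infty\Big|\int w\,e^{i\varphi_0n(y,t)}\,\mathbb P(Z_\pm>u\,|\,x)\,d{\bf r}\Big|^2du+o(1).\tag{20}$$

For integer $t$, $n(y,t)$ does not depend on $y\in(0,1)$, and the phase drops out. Since $\int_0^\infty\mathbb P(Z>u)^2du=\mathbb E\min(Z,Z')$, Eq. (4) follows. For other $t$, the phase still drops out for one of the two vertical directions, and it can only reduce the other term. This proves (B).

Finally we prove (C), which involves no limit in $k$. Put $\Delta=C(k|p_x|+1/\sigma)$, so that

$$\|\partial_x\psi_\beta\|\le\Delta,\qquad\|(\partial_y^2+k^2)\psi_\beta\|\le k\Delta .$$

Let $t$ be even, and suppose that $\epsilon=t\Delta/k$ is small. Compare the billiard with the infinite strip $0<y<1$ on which $g=\alpha$. Multiply the strip solution by a cutoff in $x$ that is supported in $(0,1)$ and equals 1 on the packet. The commutator with $\partial_x^2$ contributes $O(\Delta)$. By Duhamel's formula, the two evolutions differ by $O(T\Delta)=O(\epsilon)$.

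In the strip, the horizontal motion cancels from the echo. The transverse operator $h_\xi=-\partial_y^2$ has at most one nonpositive eigenvalue. Its other eigenvalues $\kappa^2$ satisfy $\kappa+\arctan(\xi\alpha\kappa)\in\pi\mathbb Z$. The part of the packet outside the window $|\kappa-k|\le\Delta\epsilon^{-1/2}$ has norm $O(\epsilon^{1/2})$.

Inside the window we write $T\kappa^2=Tk^2+t(\kappa-k)+T(\kappa-k)^2$. Because $t$ is even, $t\kappa\equiv-t\arctan(\xi\alpha\kappa)$ modulo $2\pi$. The arctangent has derivative at most $1/(2\kappa)$, whatever $\xi$ is. Hence, for a constant $b_\xi$,

$$e^{-iT\kappa^2}=e^{ib_\xi}G(\kappa)+O(\epsilon^{1/2}),\qquad G(\kappa)=\exp\!\big[-iT\min\{(|\kappa|-k)^2,\Delta^2/\epsilon\}\big].$$

The function $G$ is even and independent of $\xi$, and its Lipschitz constant is $\epsilon^{1/2}$. Let $d$ be a fixed lower bound for the distance from the packet to the sides of the square. Convolve $G$ with an even Schwartz kernel of integral one whose Fourier transform is supported in $(-d/2,d/2)$. The result $\tilde G$ differs from $G$ by $O(\epsilon^{1/2})$ on the real axis.

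The vector $\tilde G(\sqrt{h_\xi})\psi_\beta$ is a superposition of waves $\cos(s\sqrt{h_\xi})\psi_\beta$ with $|s|<d/2$. These waves have not reached the walls, so this vector does not depend on $\xi$.

A nonpositive eigenvalue $-\kappa^2$ does no harm. Its eigenfunction is proportional to $\sinh\kappa y$, so its overlap with the packet is at most $\min(Ce^{-\kappa d},\Delta/k)$, while $|\tilde G(i\kappa)|\le Ce^{\kappa d/2}$. The product is $O(\epsilon^{1/2})$.

The perturbed and unperturbed evolutions therefore agree up to a phase and an error $O(\epsilon^{1/2})$. In particular the echo exceeds $1/2$ whenever $|p_x|\le c/t$ and $t\le ck\sigma$. Averaging over $\beta$ proves (C).

These results should be compared with the simulations of Ref. [4] with some care. Those used a band-limited first-order Hamiltonian and 30 packets, at $k=50$ and $100$, with $\eta$ between about 0.7 and 8.5. This range lies outside the weak-coupling limit, and so small a sample soon misses the fraction $\sim1/t$ of directions that dominates Eq. (4). Our results do not exclude an approximately exponential transient, nor do they give the decay rate of a typical single packet at fixed $\eta$. Statements (A) and (B) also take $k\to\infty$ first, at fixed packet width.

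What is excluded is Lyapunov decay of the averaged echo down to saturation. For coherent states, $\sigma=k^{-1/2}$, Eq. (6) holds up to $t\sim k^{1/2}$, whereas the Ehrenfest length is of order $\ln k$. The bound is uniform in $\xi$, so it also covers the classical limit at fixed perturbation.

In summary, the bouncing-ball orbits control both regimes of the echo in this model. At weak coupling they multiply the golden rule by a logarithm, so that the width is asymptotically neither linear nor quadratic in the perturbation. At long times they give a perturbation-independent decay, which is the algebraic law $K/t$ and does not involve the Lyapunov exponent.

---

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

[2] R. A. Jalabert and H. M. Pastawski, Phys. Rev. Lett. **86**, 2490 (2001).

[3] Ph. Jacquod, P. G. Silvestrov and C. W. J. Beenakker, Phys. Rev. E **64**, 055203 (2001).

[4] D. A. Wisniacki, E. G. Vergini, H. M. Pastawski and F. M. Cucchietti, arXiv:nlin/0111051.

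[5] D. A. Wisniacki and D. Cohen, Phys. Rev. E **66**, 046209 (2002).

[6] J. Vaníček, Phys. Rev. E **70**, 055201 (2004).

[7] A. Goussev, D. Waltner, K. Richter and R. A. Jalabert, New J. Phys. **10**, 093010 (2008); D. A. Wisniacki, N. Ares and E. G. Vergini, arXiv:0911.4694.

[8] I. García-Mata, A. J. Roncaglia and D. A. Wisniacki, arXiv:1512.04445.

[9] P. G. Silvestrov, J. Tworzydło and C. W. J. Beenakker, Phys. Rev. E **67**, 025204 (2003).

[10] W. Wang, G. Casati and B. Li, arXiv:quant-ph/0309154; W. Wang and B. Li, arXiv:quant-ph/0412012.

[11] Ph. Jacquod, İ. Adagideli and C. W. J. Beenakker, arXiv:quant-ph/0206160. For classical $1/t$ tails in the stadium see F. Vivaldi, G. Casati and I. Guarneri, Phys. Rev. Lett. **51**, 727 (1983), and C. P. Dettmann and O. Georgiou, Physica D **238**, 2395 (2009).

[12] M. V. Berry and M. R. Dennis, J. Phys. A **41**, 135203 (2008); M. Marletta and G. Rozenblum, J. Phys. A **42**, 125204 (2009).

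[13] P. Gérard and É. Leichtnam, Duke Math. J. **71**, 559 (1993); S. Zelditch and M. Zworski, Commun. Math. Phys. **175**, 673 (1996).

[14] L.-S. Young, Ann. Math. **147**, 585 (1998); R. Markarian, Ergod. Theory Dyn. Syst. **24**, 177 (2004); N. Chernov and H.-K. Zhang, Nonlinearity **18**, 1527 (2005); N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, Providence, 2006), Chap. 8.

[15] P. Bálint and S. Gouëzel, Commun. Math. Phys. **263**, 461 (2006).

[16] G. K. Eagleson, Theory Probab. Appl. **21**, 637 (1976); R. Zweimüller, J. Theor. Probab. **20**, 1059 (2007).

[17] A. H. Barnett, D. Cohen and E. J. Heller, Phys. Rev. Lett. **85**, 1412 (2000).

[18] D. Dolgopyat, Ergod. Theory Dyn. Syst. **18**, 1097 (1998). For slowly mixing flows see I. Melbourne, arXiv:math/0611153, and P. Bálint, O. Butterley and I. Melbourne, arXiv:1710.02671.

[19] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, Berlin, 1975), Lemma 1.6.
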